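# Screening with Persuasion in Many Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

A seller of products with $d$ attributes posts one menu for all buyers and decides what each buyer learns about their values.

We prove that, for every bounded prior and every strongly convex cost, she can charge the same markup on all products and earn the first-best surplus less half the variance of a single statistic of the values. The bound holds in every dimension and its constant is sharp.

When surplus is widely dispersed relative to that variance, a uniform markup is optimal among all mechanisms up to a vanishing error. With many independent goods we determine the optimal profit up to $o(1)$. The loss from the first best converges to an explicit constant, whereas without persuasion it grows at least as fast as $\sqrt d$.

JEL Classification: D42, D47, D82, D83.

## 1 Introduction

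### 1.1 Motivation

An online seller can often personalize her recommendations but not her prices. How much does this restriction cost her, and what should her menu look like?

Bergemann, Heumann and Morris (2026), henceforth BHM, study this problem when products differ in one dimension, quality. The optimal menu is then finite and often has a single item. They close by observing that pure horizontal differentiation reverses this answer: the seller discloses everything and sells every variety at one price. Most products have many attributes and combine both kinds of differentiation. The underlying screening problem is then that of Rochet and Choné (1998), which has few explicit solutions.

We show that control over information makes this problem tractable. For the seller, all dimensions but one behave as if they were horizontal.

First, let $W$ be the first-best surplus, which is also the profit from personalized prices. Let $\sigma^2$ be the largest variance of a 1-Lipschitz function of the values. Theorem 1 shows that suitable recommendations lead every buyer to purchase at cost plus the common markup
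$$W-\tfrac12\sigma^2 .$$
The result needs no independence, symmetry or regularity of the prior, and the factor $1/2$ cannot be improved. As attributes are added, $W$ typically grows in proportion to $d$. For large classes of priors, $\sigma^2$ does not grow at all.

Second, no other mechanism does much better. Under a curvature condition, incentive compatibility forces all markups to be nearly equal, and the remaining differences can be removed at little cost. Theorem 2 bounds the gain from unequal markups by a term that vanishes as the surplus of the buyers becomes more dispersed. The number of *products*, by contrast, must grow faster than exponentially in $d$ if the loss is to stay bounded (Proposition 5). Thus the short menu of BHM does not survive in many dimensions. What remains simple is the price of a product net of its cost.

Third, Theorem 3 determines the optimal profit with many independent and identically distributed goods. With uniform values on $[0,1]$ and quadratic cost, it is
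$$\frac d6-\frac1{21}+o(1),$$
where $d/6$ is the first best. The proof identifies what to conceal. On a suitable scale, buyers learn how their values compare with one another but not their common level.

### 1.2 Related Literature

Our model extends the variable inventory model of BHM, which builds on Mussa and Rosen (1978). Bergemann and Pesendorfer (2007) study joint design in auctions with scalar values.

The closest multidimensional analysis is Cai, Li and Wu (2025). For a unit-demand buyer and no production cost, they show that one price secures half of the first best and two prices secure three fifths. They obtain full extraction when values are exchangeable or negatively affiliated. We allow the seller to design costly products. Our guarantee requires no restriction on correlation, and we also characterize the optimal profit asymptotically.

Armstrong (1999) and Bakos and Brynjolfsson (1999) show that, with many independent goods, a two-part tariff or a bundle captures a share of the surplus that tends to one. Their buyers are fully informed. We show that the absolute loss then diverges under every menu, while persuasion keeps it bounded.

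A uniform markup makes the seller indifferent among her recommendations. This connects our problem to cheap talk with state-independent preferences. The ranking signal of Section 3 is due to Chakraborty and Harbaugh (2007). The idea that such a sender can be informative in all dimensions but one appears in Chakraborty and Harbaugh (2010). In the language of Lipnowski and Ravid (2020), the best uniform markup is the quasiconcave envelope of the surplus function. Theorem 1 is a sharp bound on its distance from the concave envelope.

The quantity $\sigma^2$ is the spread constant of Alon, Boppana and Spencer (1998). Splitting a measure into one-dimensional pieces that preserve an integral is the idea behind needle decompositions (Kannan, Lovász and Simonovits 1995; Klartag 2017). Our constraint is nonlinear in the posterior mean, and we use a duality argument instead. Section 6 uses the location model of Pitman (1939).

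## 2 Model

### 2.1 Payoffs

There is a unit mass of buyers. Their values $v$ have distribution $F$ on a compact convex set $V\subset\mathbb R^d$. A product is a vector $q$ in a closed convex set $Q\subset\mathbb R^d$ that contains $0$. Buying $q$ at price $p$ yields utility $v\cdot q-p$.

The cost $c(q)$ is continuous and strongly convex, with $c(0)=0$. We choose units so that $c(q)-\frac12|q|^2$ is convex. The efficient surplus and its mean are
$$S(v)\triangleq\max_{q\in Q}\{v\cdot q-c(q)\},\qquad W\triangleq\mathbb E[S(v)].$$
Let $q^*(v)$ be the maximizer. The surplus of buyer $v$ from the product designed for $w$ is
$$s(v,w)\triangleq v\cdot q^*(w)-c(q^*(w))=S(w)+q^*(w)\cdot(v-w).$$
The function $S$ is convex, and strong convexity of $c$ implies that $\nabla S=q^*$ is 1-Lipschitz. We use two standard consequences of strong convexity:
$$S(v)-\tfrac12|v-w|^2\le s(v,w)\le S(v),\tag{1}$$
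$$S(w)-\big(w\cdot q-c(q)\big)\ge\tfrac12|q-q^*(w)|^2\quad\text{for all }q\in Q.\tag{2}$$

### 2.2 Mechanism

A mechanism consists of a menu of pairs $(q,p)$, which includes $(0,0)$, and a signal about $v$. A buyer observes only the signal, forms the expected value $\bar v\triangleq\mathbb E[v\mid\text{signal}]$, and chooses an optimal item. Lotteries are not needed, since utility is linear in $q$ and cost is convex.

For the chosen item, define the *markup*, the *distortion* and the *rent*:
$$m\triangleq p-c(q),\qquad b\triangleq S(\bar v)-\big(\bar v\cdot q-c(q)\big),\qquad u\triangleq\bar v\cdot q-p .$$
Then $S(\bar v)=m+b+u$. The profit is $\mathbb E[m]$, and the *loss* of the mechanism is a sum of three nonnegative terms:
$$\Lambda\triangleq W-\mathbb E[m]=\mathbb E[S(v)-S(\bar v)]+\mathbb E[b]+\mathbb E[u].\tag{3}$$
Let $\Pi^*$ be the supremum of profit over all mechanisms, and $\Pi^C$ the supremum under complete disclosure.

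**Uniform markups.** Suppose every product $q\neq0$ has price $c(q)+T$. A buyer with $S(\bar v)\ge T$ is willing to buy $q^*(\bar v)$. We therefore define
$$\Pi^U\triangleq\sup\{T:\ \text{some signal has } S(\bar v)\ge T\text{ almost surely}\}.$$
Clearly $\Pi^U\le\Pi^*\le W$.

### 2.3 Interpretation

**Personalized prices.** A seller who could condition prices on $v$ would disclose $v$ and earn $W$. Hence $W-\Pi^*$ is the cost to her of offering a common menu.

**Commitment.** Under a uniform markup that all buyers accept, every recommendation yields the same profit. Once the menu is posted, the seller cannot gain by sending one recommendation in place of another. Our lower bounds on profit therefore do not require commitment to the signal.

## 3 A First Example with Uniform Values

Let $v_1,\dots,v_d$ be independent and uniform on $[0,1]$, and let $c(q)=\frac12|q|^2$ on $\mathbb R^d_+$. Then $S(v)=\frac12|v|^2$ and $W=d/6$.

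If the seller discloses nothing, she leaves no rent but loses $d/24$ through poor matches. If she discloses everything, $S(v)$ varies across buyers by an amount of order $\sqrt d$. Corollary 2 will show that every menu then loses at least that order. An intermediate policy does far better than both.

**Proposition 1 (Disclosing the Ranking).**
*If buyers learn only the ranking of their $d$ values, a uniform markup loses less than $1/12$, for every $d$.*

**Proof.** The $k$-th lowest value has mean $k/(d+1)$. Every ranking therefore gives
$$S(\bar v)=\frac12\sum_{k=1}^d\Big(\frac k{d+1}\Big)^2=\frac d6-\frac{d}{12(d+1)}.$$
The seller charges this markup. ∎

Buyers purchase $d!$ different products, each well suited to them, yet all expect the same surplus. In this example, symmetry equalizes the surplus. We next show that symmetry is unnecessary. Ranking is also not the best policy: the optimal loss converges to $1/21$.

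## 4 The Profit from a Uniform Markup

Section 4.1 states our first main result. Sections 4.2 and 4.3 prove it, and Section 4.4 shows that it is sharp.

### 4.1 The Loss of One Dimension

The *spread* of the prior is
$$\sigma^2\triangleq\sup\{\operatorname{Var}f(v):\ f:V\to\mathbb R\text{ is 1-Lipschitz}\}.$$
When $d=1$, it is the variance of $v$.

**Theorem 1 (A Uniform Markup Loses at Most One Dimension).**
*For every prior and cost function as in Section 2, there is a signal with $S(\bar v)\ge W-\sigma^2/2$ almost surely. Hence*
$$W-\tfrac12\sigma^2\le\Pi^U\le\Pi^*\le W .$$

To gauge the bound, say that $F$ has *Poincaré constant* $C_P$ if $\operatorname{Var}f\le C_P\,\mathbb E|\nabla f|^2$ for all Lipschitz $f$. Then $\sigma^2\le C_P$. A product of distributions that each have constant $C_P$ also has constant $C_P$. A density on a compact interval that is bounded above and away from zero has a finite constant (see Bakry, Gentil and Ledoux 2014, Chapter 4, for both facts).

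For correlated values, let $\nu$ be the largest eigenvalue of the covariance matrix. The Kannan–Lovász–Simonovits conjecture states that every log-concave density has $C_P\le K_0\nu$, for a universal constant $K_0$. Proofs appear in the recent preprints of Bizeul, Klartag and Lehec (2026) and Balasubramanian and Kasiviswanathan (2026).

**Corollary 1 (Independent and Log-Concave Values).**
*(i) If the values are independent, each with Poincaré constant $C_P$, then $W-\Pi^U\le C_P/2$.*
*(ii) If $F$ has a log-concave density, then $W-\Pi^U\le K_0\nu/2$.*

Only part (ii) uses these preprints. The published bound of Klartag (2023) gives it with an additional factor of order $\log d$. For comparison, concealing all information under quadratic cost loses half the *sum* of the eigenvalues.

### 4.2 Weighting the Recommendations

Let the signal be a point $w\in V$, read as a recommendation to buy $q^*(w)$. Each recommendation must generate expected surplus of at least $T$. We attach a multiplier $\lambda(w)$ to this constraint and define
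$$\Phi_\lambda(v)\triangleq\max_{w\in V}\ \lambda(w)\big(s(v,w)-T\big).$$

**Lemma 1 (Feasibility of a Markup).**
*If $\mathbb E[\Phi_\lambda(v)]\ge0$ for every continuous $\lambda:V\to(0,\infty)$, then some signal has $S(\bar v)\ge T$ almost surely.*

**Proof.** The distributions $\pi$ on $V\times V$ with first marginal $F$ form a convex and weakly compact set. The function
$$H(\pi,\lambda)\triangleq\int\lambda(w)\big(s(v,w)-T\big)\,d\pi$$
is continuous and affine in each argument. By measurable selection, $\max_\pi H(\pi,\lambda)=\mathbb E[\Phi_\lambda]$. The minimax theorem of Sion (1958) gives
$$\max_\pi\inf_\lambda H=\inf_\lambda\max_\pi H\ge0 .$$
Thus one $\pi$ satisfies $H(\pi,\lambda)\ge0$ for all positive continuous $\lambda$. Under this $\pi$, we have $\mathbb E[s(v,w)\mid w]\ge T$ almost surely. Take $w$ as the signal. Since $s$ is affine in $v$, we obtain $S(\bar v)\ge s(\bar v,w)\ge T$. ∎

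### 4.3 Cutting the Product Line

The weights are arbitrary, but we only need to distinguish high weights from low ones. Buyers with surplus to spare are sent to the nearest product with a high weight. The others are sent to the nearest product with a low weight. We write $Y^+=\max\{Y,0\}$ and $Y^-=\max\{-Y,0\}$.

**Lemma 2 (Cut Inequality).**
*Let $t_1,t_2$ lie in the range of $\lambda$, in either order. Define*
$$\rho_1(v)\triangleq\operatorname{dist}(v,\{\lambda\ge t_1\}),\qquad\rho_2(v)\triangleq\operatorname{dist}(v,\{\lambda\le t_2\}),$$
*and $Y\triangleq S(v)-T-\frac12\max\{\rho_1,\rho_2\}^2$. Then $\Phi_\lambda\ge t_1Y^+-t_2Y^-$.*

**Proof.** If $Y\ge0$, let $w$ be a nearest point of $\{\lambda\ge t_1\}$. By (1), $s(v,w)-T\ge Y$, so $\Phi_\lambda\ge\lambda(w)Y\ge t_1Y$. If $Y<0$, let $w$ be a nearest point of $\{\lambda\le t_2\}$. Then $\Phi_\lambda\ge\lambda(w)Y\ge t_2Y$. ∎

For $t$ in the range of $\lambda$, define the signed distance to the cut at $t$:
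$$f_t(v)\triangleq\operatorname{dist}(v,\{\lambda\le t\})-\operatorname{dist}(v,\{\lambda\ge t\}).\tag{4}$$
This function is 1-Lipschitz. On either side of the cut it is a distance function, up to sign. If $v$ and $v'$ lie on opposite sides, the segment between them contains a point $z$ with $\lambda(z)=t$, and
$$|f_t(v)-f_t(v')|\le|v-z|+|z-v'|=|v-v'|.$$
It remains to place the cut so that the signed distance has mean zero.

**Proof of Theorem 1.** Set $T=W-\sigma^2/2$ and fix $\lambda$. The function $f_t$ is nonincreasing in $t$. It is nonnegative at $t=\min\lambda$ and nonpositive at $t=\max\lambda$. By bisection, there are $t_1\le t_2$, arbitrarily close to each other, with
$$\mathbb E[f_{t_1}]\ge0\ge\mathbb E[f_{t_2}].$$
Some convex combination $f$ of these two functions has mean zero. It is 1-Lipschitz and satisfies $f_{t_2}\le f\le f_{t_1}$. Therefore
$$\rho_1=f_{t_1}^-\le f^-,\qquad\rho_2=f_{t_2}^+\le f^+ .$$
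It follows that $\mathbb E[\max\{\rho_1,\rho_2\}^2]\le\mathbb E[f^2]\le\sigma^2$, and so $\mathbb E[Y]\ge0$. Lemma 2 now gives
$$\mathbb E[\Phi_\lambda]\ge t_1\mathbb E[Y]-(t_2-t_1)\mathbb E[Y^-]\ge-(t_2-t_1)\mathbb E[Y^-].$$
Since $V$ is compact, $Y$ is bounded uniformly in $t_1,t_2$. Letting $t_2-t_1\to0$ yields $\mathbb E[\Phi_\lambda]\ge0$, and Lemma 1 applies. ∎

### 4.4 Sharpness and Nonlinear Preferences

To construct recommendations with $\mathbb E[s(v,w)\mid w]\ge T$, we used only the continuity of $s$ and $S$ and the first inequality in (1). A buyer who receives such a recommendation is willing to pay the markup $T$. The profit guarantee therefore holds for all continuous quasilinear preferences in which the cost of a mismatch is bounded as in (1).

One example is the *location model*. Products are points $w\in V$ and cost nothing to produce. Utility before payment is $\beta(v)-\frac12|v-w|^2$, where $\beta\ge0$ is continuous. A constant $\beta$ gives the horizontal example of BHM, and a general $\beta$ adds an arbitrary vertical component.

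**Proposition 2 (Sharpness).**
*(i) Let $c(q)=\frac12|q|^2$ on $\mathbb R^d$, and translate $F$ by $Me$, where $e$ is a unit eigenvector for $\nu$. Then $\liminf_{M\to\infty}(W-\Pi^*)\ge\nu/2$.*
*(ii) In the location model, $\sup_\beta\,(W-\Pi^*)=\sigma^2/2$ for every prior $F$.*

A prior supported on a line has $\sigma^2=\nu$. Part (i) thus shows that the constant in Theorem 1 is best possible in every dimension. Part (ii) shows that, prior by prior, half the spread is exactly the worst-case cost of a common menu in the location model.

## 5 The Optimality of a Uniform Markup

### 5.1 The Gain from Unequal Markups

Theorem 1 leaves room for a more elaborate menu to recover part of the loss $\sigma^2/2$. We now give conditions under which it recovers almost nothing.

We say that surplus is *$\alpha$-curved*, for $\alpha\in(0,1]$, if $S(v)-\frac\alpha2|v|^2$ is convex on $V$. The example of Section 3 has $\alpha=1$. We also need a fourth-moment version of the spread and a measure of the dispersion of surplus:
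$$\tau^4\triangleq\sup_{f\text{ 1-Lipschitz}}\mathbb E\big[(f-\mathbb Ef)^4\big],\qquad D\triangleq\mathbb E|S(v)-W|.$$
We have $\sigma^2\le\tau^2\le\sqrt5\,C_P$. The second inequality holds because a 1-Lipschitz $f$ with mean zero satisfies
$$\mathbb E[f^4]=\operatorname{Var}(f^2)+(\mathbb E[f^2])^2\le4C_P\mathbb E[f^2]+C_P^2\le5C_P^2 .$$
If $D=0$, complete disclosure and a uniform markup extract $W$. We assume from now on that $D>0$.

**Theorem 2 (Optimality of a Uniform Markup).**
*If surplus is $\alpha$-curved, then*
$$\Pi^*-\Pi^U\le K\,\frac{\tau^2}{\alpha}\Big(\frac{\tau^2}{\alpha D}\Big)^{1/3},$$
*where $K$ is a universal constant.*

With the independent goods of Section 6, $\tau$ is bounded and $D$ has order $\sqrt d$. The gap is then $O(d^{-1/6})$, although profit has order $d$. The gap also vanishes in any fixed dimension under the translations of Proposition 2(i).

The proof has two steps. Both involve the amount of information that a signal conceals,
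$$r\triangleq\big(\mathbb E|v-\bar v|^2\big)^{1/2}.$$
When surplus is $\alpha$-curved, (3) gives
$$\tfrac\alpha2r^2\le\mathbb E[S(v)-S(\bar v)]\le\Lambda.\tag{5}$$

### 5.2 Incentives Compress Markups

A small spread means that most buyers are close to any sizable group of buyers. They can imitate that group at little cost.

**Lemma 3 (Distance to a Group).**
*If $\bar v$ lies in a closed set $A$ with probability at least $p>0$, then*
$$\mathbb E[\operatorname{dist}(\bar v,A)^2]\le\frac{(\sigma+r)^2}p,\qquad\mathbb E[\operatorname{dist}(v,A)^2]\le\frac{4(\sigma+r)^2}p .$$

**Proof.** Let $Z=\operatorname{dist}(\bar v,A)$. It differs from $\operatorname{dist}(v,A)$ by at most $|v-\bar v|$, so its standard deviation is at most $\sigma+r$. Since $Z=0$ with probability at least $p$, the Cauchy–Schwarz inequality gives $(\mathbb EZ)^2\le(1-p)\mathbb E[Z^2]$. Hence $p\,\mathbb E[Z^2]\le\operatorname{Var}Z$, which is the first bound. The triangle inequality in $L^2$ gives the second. ∎

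**Proposition 3 (Compression of Markups).**
*In any mechanism, a median $m_0$ of the markup satisfies*
$$\mathbb E|m-m_0|\le6(\sigma+r)^2+10\Lambda,\qquad\mathbb E|S(\bar v)-m_0|\le6(\sigma+r)^2+11\Lambda .$$

**Proof.** Consider two buyers, and mark the second with primes. The first does not prefer the item of the second. Together with $b\ge0$, (1) and (2), this gives
$$\begin{aligned}m-m'&\le S(\bar v)-\bar v\cdot q'+c(q')\\&\le b'+\big(q^*(\bar v')-q'\big)\cdot(\bar v-\bar v')+\tfrac12|\bar v-\bar v'|^2\\&\le2b'+|\bar v-\bar v'|^2 .\end{aligned}$$
This also covers excluded buyers, for whom $q=0$ and $m=0$.

Let $A_-$ be the closure of the set of expected values of buyers with $m\le m_0$ and $b\le4\Lambda$. By Markov's inequality, it has probability at least $1/4$. Let $A_+$ be the corresponding set for buyers with $m\ge m_0$. It has probability at least $1/2$. The inequality above yields
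$$m-m_0\le8\Lambda+\operatorname{dist}(\bar v,A_-)^2,\qquad m_0-m\le2b+\operatorname{dist}(\bar v,A_+)^2 .$$
Lemma 3 and $\mathbb E[b]\le\Lambda$ give the first claim. The second follows from $S(\bar v)=m+b+u$ and (3). ∎

Under complete disclosure, $r=0$ and $D\le2\,\mathbb E|S(v)-m_0|$. This gives a lower bound on the loss without persuasion.

**Corollary 2 (The Loss under Complete Disclosure).**
$$W-\Pi^C\ge\frac{D}{22}-\sigma^2 .$$

### 5.3 Leveling the Surplus

The second step turns approximately equal surplus into a surplus floor that every signal meets.

**Proposition 4 (Leveling).**
*For any signal, let $\delta\triangleq\mathbb E\big|S(\bar v)-\mathbb E[S(\bar v)]\big|$ and $\gamma\triangleq\tau+r$. Then*
$$\Pi^U\ge\mathbb E[S(\bar v)]-68\,\gamma^2\Big(\frac{\delta+\gamma^2}D\Big)^{1/3}.$$

The intuition is as follows. Recommendations differ in expected surplus by about $\delta$, while individual buyers differ by about $D$. Reassigning a small share of the buyers is therefore enough to balance the recommendations. The proof is in the Appendix.

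**Proof of Theorem 2.** By Theorem 1, it suffices to consider mechanisms with $\Lambda\le\sigma^2/2\le\tau^2/2$. By (5), $r^2\le\tau^2/\alpha$, so $\gamma^2\le4\tau^2/\alpha$. Proposition 3 gives
$$\delta\le2\,\mathbb E|S(\bar v)-m_0|\le12\gamma^2+22\Lambda\le59\,\tau^2/\alpha .$$
Hence $\delta+\gamma^2\le64\,\tau^2/\alpha$. The profit of the mechanism is at most $\mathbb E[S(\bar v)]$. Proposition 4 now gives the result with $K=68\cdot4\cdot4$. ∎

### 5.4 The Number of Items

**Proposition 5 (Menus Must Be Long).**
*Suppose surplus is $\alpha$-curved and $F$ has a density bounded by $M^d$. A mechanism with $N$ items, counting the outside option, has*
$$\Lambda\ge\frac{\alpha d}{72M^2}\,(2N)^{-2/d}.$$

For fixed $\alpha$ and $M$, a bounded loss requires $2N\ge(\kappa d)^{d/2}$ for some $\kappa>0$. A menu whose length is at most exponential in $d$ loses an amount proportional to $d$.

## 6 The Optimal Profit with Many Goods

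We now find the limit of the loss. Let $Q$ be a product of identical intervals and let cost be additive and identical across goods, so that $S(v)=\sum_iS_0(v_i)$. The values are independent, with a common continuous density $f_0>0$ on $[v_l,v_h]$. We assume that $S_0$ is strictly increasing and twice continuously differentiable on this interval, with $S_0''>0$. Surplus is then $\alpha$-curved with $\alpha=\min S_0''$.

Let $x$ denote the value of one good, and define
$$g(x)\triangleq S_0(x)-\mathbb E[S_0],\qquad\xi(x)\triangleq\frac1{f_0(x)}\int_x^{v_h}g(x')f_0(x')\,dx',$$
$$I\triangleq\mathbb E[g^2],\qquad J\triangleq\mathbb E[S_0''\,\xi^2].$$

**Theorem 3 (Optimal Profit with Many Goods).**
*As $d\to\infty$, both $\Pi^*$ and $\Pi^U$ equal*
$$d\,\mathbb E[S_0]-\frac J{2I}+o(1).$$
*By contrast, $\liminf_{d\to\infty}(W-\Pi^C)/\sqrt d>0$.*

The function $\xi$ tells the seller what to conceal. Fix an interior point $x_0$ and measure each value on the scale
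$$y(x)\triangleq\int_{x_0}^x\frac{dx'}{\xi(x')}.$$
The seller discloses all differences $y(v_i)-y(v_j)$ and nothing else. This signal reveals $d-1$ dimensions exactly. Yet the conditional expectation of $S(v)$ equals $W$ after every realization. Concealing the last dimension costs $J/(2I)$ in the limit, and Proposition 4 then supplies a uniform markup at a vanishing further cost.

Conversely, Proposition 3 shows that a mechanism with bounded loss must leave buyers almost unable to predict $S(v)$. The proof shows that, in the limit, there is no cheaper way to achieve this.

**Uniform values.** In the example of Section 3, $\xi(x)=(x-x^3)/6$, $I=1/45$ and $J=2/945$. Hence
$$\Pi^*=\frac d6-\frac1{21}+o(1).$$
The signal above discloses the numbers $v_i^2/(1-v_i^2)$ up to a common factor.

## 7 Conclusion

A seller who controls information can replace personalized prices with personalized recommendations. This costs her at most half the variance of one statistic of the values. With many attributes and a small spread, a large catalog sold at a single markup is optimal up to a vanishing error. A ban on personalized prices then leaves buyers little surplus, since by (3) their rent in an optimal mechanism is at most $\sigma^2/2$.

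Our results have limits. They do not identify the exactly optimal mechanism in a fixed dimension. If one common factor, such as income, drives much of the variation in values, then $\sigma^2$ is large. Theorem 1 still holds, but Theorem 2 may say little, and several markups may be useful, as in BHM. Strong convexity excludes the fixed inventory technology that BHM also cover. Finally, like BHM, we assume that buyers have no information beyond the seller's signal.

## 8 Appendix

**Proof of Proposition 2.** In both parts it suffices to consider mechanisms with $\Lambda\le\sigma^2/2$. All limits below are uniform over such mechanisms.

(i) Write $v=z+Me$ with $z\sim F$, and let $\bar z=\bar v-Me$. Translation does not change $\sigma$. By (5) with $\alpha=1$ and Proposition 3, $\mathbb E|S(\bar v)-m_0|\le30\sigma^2$. Now
$$S(\bar v)=\tfrac12M^2+M\,e\cdot\bar z+\tfrac12|\bar z|^2,$$
and $\bar z$ is bounded. Thus $e\cdot\bar z$ is within $O(1/M)$ of a constant in $L^1$, and $\operatorname{Var}(e\cdot\bar z)\to0$. Therefore
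$$\Lambda\ge\tfrac12r^2\ge\tfrac12\big(\operatorname{Var}(e\cdot z)-\operatorname{Var}(e\cdot\bar z)\big)\to\tfrac12\nu .$$

(ii) The upper bound was shown in Section 4.4. For the lower bound, fix a 1-Lipschitz $f$ and set $\beta=M(f-\min f+1)\ge M$. Let $E$ be the event of a purchase and $w$ the product bought. Then
$$\Lambda=\mathbb E[\beta\mathbf 1_{E^c}]+\tfrac12\mathbb E[|v-w|^2\mathbf 1_E]+\mathbb E[u].$$
In particular, $\mathbb P(E^c)\to0$ as $M\to\infty$.

Let $\Delta$ be the diameter of $V$. By incentive compatibility, the prices of any two purchased products differ by at most $\Delta^2/2$. Let $p_0$ be one such price. On $E$, the conditional mean of $\beta$ given the signal lies within $\Delta^2+u$ of $p_0$. Dividing by $M$, and using that $f$ is bounded, we obtain $\operatorname{Var}(\mathbb E[f\mid\text{signal}])\to0$. Since $|v-w|\ge|f(v)-f(w)|$,
$$\Lambda\ge\tfrac12\mathbb E\big[\operatorname{Var}(f\mid\text{signal})\mathbf 1_E\big]\to\tfrac12\operatorname{Var}f .$$
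Taking the supremum over $f$ completes the proof. ∎

**Proof of Proposition 4.** Let $\varepsilon=((\delta+\gamma^2)/D)^{1/3}$ and $T=\mathbb E[S(\bar v)]-68\gamma^2\varepsilon$. If $\varepsilon>1/32$, then $T\le W-\sigma^2/2$ and Theorem 1 applies. Otherwise, set
$$p=\varepsilon^2,\qquad\eta=\frac{16\gamma^2}{pD}.$$
Both $\gamma^2$ and $\delta$ are at most $\varepsilon^3D$, so
$$\eta\le16\varepsilon\le\tfrac12,\qquad\eta\delta\le16\gamma^2\varepsilon.\tag{6}$$
We verify the condition of Lemma 1. Fix $\lambda$, and let $t_-\le t\le t_+$ be quantiles of $\lambda(\bar v)$ of orders $p$, $1/2$ and $1-p$.

*Case 1: $t_+\ge(1+\eta)t_-$.* Apply Lemma 2 with $t_1=t_+$ and $t_2=t_-$. Each of the sets $\{\lambda\ge t_+\}$ and $\{\lambda\le t_-\}$ contains $\bar v$ with probability at least $p$. By Lemma 3,
$$\tfrac12\mathbb E[\max\{\rho_1,\rho_2\}^2]\le4\gamma^2/p .$$
Since $T\le W$ and $\mathbb E[(S(v)-W)^+]=D/2$, we have
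$$\mathbb E[Y]\ge-\frac{4\gamma^2}p,\qquad\mathbb E[Y^+]\ge\frac D2-\frac{4\gamma^2}p .$$
Consequently,
$$\frac{\mathbb E[\Phi_\lambda]}{t_-}\ge\mathbb E[Y]+\eta\,\mathbb E[Y^+]\ge\frac{8\gamma^2}p-(1+\eta)\frac{4\gamma^2}p\ge0 .$$

*Case 2: $t_+<(1+\eta)t_-$.* Let $\Gamma$ be the event $t_-\le\lambda(\bar v)\le t_+$. It is determined by the signal, and $\mathbb P(\Gamma^c)\le2p$.

On $\Gamma$ we have $|\lambda(\bar v)-t|\le\eta t$. Choosing $w=\bar v$ in the definition of $\Phi_\lambda$ and conditioning on the signal gives
$$\mathbb E[\Phi_\lambda\mathbf 1_\Gamma]\ge\mathbb E[\lambda(\bar v)(S(\bar v)-T)\mathbf 1_\Gamma]\ge t\,\mathbb E[(S(\bar v)-T)\mathbf 1_\Gamma]-t\eta\,(\delta+68\gamma^2\varepsilon).$$

On $\Gamma^c$ we use Lemma 2 with $t_1=t_2=t$. It gives $\Phi_\lambda\ge t\,(S(v)-T-\frac12f_t^2)$, with $f_t$ as in (4). Lemma 3, applied to both sides of the cut, gives $\mathbb E[f_t^2]\le16\gamma^2$. Hence
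$$(\mathbb E[f_t^4])^{1/4}\le\tau+|\mathbb Ef_t|\le5\gamma .$$
By the Cauchy–Schwarz inequality, $\frac12\mathbb E[f_t^2\mathbf 1_{\Gamma^c}]\le\frac{25}2\gamma^2\sqrt{2p}\le18\gamma^2\varepsilon$. Jensen's inequality for $S$ then yields
$$\mathbb E[\Phi_\lambda\mathbf 1_{\Gamma^c}]\ge t\,\mathbb E[(S(\bar v)-T)\mathbf 1_{\Gamma^c}]-18t\gamma^2\varepsilon .$$
Adding the two bounds and using (6),
$$\mathbb E[\Phi_\lambda]\ge t\gamma^2\varepsilon\,(68-16-34-18)=0 .\qquad∎$$

**Proof of Proposition 5.** Let $w$ be the conditional mean of $v$ given the chosen item. It takes at most $N$ values. Profit is at most $\mathbb E[S(w)]$, so $\Lambda\ge\frac\alpha2\mathbb E|v-w|^2$.

A ball of radius $R$ has volume at most $(18R^2/d)^{d/2}$. Take $R^2=d\,(2N)^{-2/d}/(18M^2)$. Any $N$ such balls then have total probability at most $1/2$. Hence $\mathbb E|v-w|^2\ge R^2/2$, which gives the bound. ∎

**Proof of Theorem 3.** The Poincaré constant of $F$ is bounded independently of $d$, and hence so are $\sigma$ and $\tau$. Let
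$$X\triangleq\frac{S(v)-W}{\sqrt d}=\frac1{\sqrt d}\sum_ig(v_i).$$
This variable has bounded fourth moments and converges in distribution to a normal variable with mean zero and variance $I$. Thus $D/\sqrt d$ has a positive limit, and Corollary 2 gives the claim about $\Pi^C$.

Let $h=\xi f_0$. Then $h'=-gf_0$ and $h(v_l)=h(v_h)=0$. Since $g$ is strictly increasing, $h>0$ in the interior. Integration by parts gives
$$\mathbb E[g\varphi]=\mathbb E[\xi\varphi']\quad\text{for every continuously differentiable }\varphi.\tag{7}$$
In particular, $\mathbb E[\xi g']=I$. We write
$$B_0(x,x')\triangleq S_0(x)-S_0(x')-S_0'(x')(x-x'),$$
so that $S(v)-s(v,w)=\sum_iB_0(v_i,w_i)$.

*Step 1: The signal of Section 6 does not predict surplus.* The function $\xi$ is at most a constant times the distance to the nearer endpoint. Hence $y$ maps $(v_l,v_h)$ onto $\mathbb R$. Its inverse $\chi$ has the bounded derivative $\xi\circ\chi$. Let $G=g\circ\chi$. Each $y_i=y(v_i)$ has density $\psi=h\circ\chi$, and $\psi'=-G\psi$.

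The signal is $z=(y_i-y_1)_{i\le d}$. Given $z$, the density of $y_1$ at a point $a$ is proportional to $R(a)=\prod_i\psi(a+z_i)$. We have $R'(a)=-R(a)\sum_iG(a+z_i)$, and $R$ vanishes at $\pm\infty$. Integrating gives
$$\mathbb E[S(v)\mid z]=W.\tag{8}$$

*Step 2: The cost of this signal.* Let $L_d=W-\mathbb E[S(\bar v)]$. We show that $\limsup L_d\le J/(2I)$.

The function $G$ is bounded and strictly increasing, and it takes both signs. So there is a unique $\theta$ with $\sum_iG(y_i-\theta)=0$. Let $w_i=\chi(y_i-\theta)$. A common shift of the $y_i$ shifts $\theta$ equally, so $w$ depends only on $z$. Since $S(\bar v)\ge s(\bar v,w)=\mathbb E[s(v,w)\mid z]$, we have $L_d\le\mathbb E[B]$, where
$$B\triangleq\sum_iB_0(v_i,w_i)=\frac{\theta^2}2\sum_iS_0''(x_i')\,\xi(x_i'')^2\tag{9}$$
for some $x_i',x_i''$ between $w_i$ and $v_i$.

The function $\mu(a)=\mathbb E[G(y_1-a)]$ is strictly decreasing, with $\mu(0)=0$ and $\mu'(0)=-I$. Hence $|\mu(a)|$ is at least a positive constant times $|a|$ on $[-1,1]$. Also, $\theta\ge a$ if and only if $\sum_iG(y_i-a)\ge0$, and symmetrically for $\theta\le-a$. Hoeffding's inequality therefore gives a constant $\kappa>0$ such that
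$$\mathbb P(|\theta|\ge a)\le2e^{-\kappa da^2}\quad\text{for }0<a\le1 .$$
Thus $\theta\to0$ in probability. Moreover, $B$ is at most a constant times $d\min\{\theta^2,1\}$, so it is uniformly integrable in $d$.

By the mean value theorem, $\sum_ig(v_i)=\theta\sum_iG'(y_i-\theta')$ for some $\theta'$ between $0$ and $\theta$. Uniform continuity and the law of large numbers show that $\frac1d\sum_iG'(y_i-\theta')\to I$ in probability. Likewise, the last sum in (9) divided by $d$ tends to $J$. Hence $B-JX^2/(2I^2)\to0$ in probability. Uniform integrability gives $\mathbb E[B]\to J/(2I)$.

*Step 3: A uniform markup attains the limit.* By (8) and Jensen's inequality, $S(\bar v)\le W$. Thus $\delta\le2L_d$. By curvature, $r^2\le2L_d/\alpha$. So $\delta$ and $\gamma$ are bounded while $D\to\infty$, and Proposition 4 gives
$$\limsup_{d\to\infty}\,(W-\Pi^U)\le\frac J{2I}.$$

*Step 4: No mechanism does better.* Take any sequence of mechanisms with $\Lambda\le\sigma^2/2$, and let $\bar v$ now refer to their signals. By (5) and Proposition 3, both $r$ and $\mathbb E|S(\bar v)-m_0|$ are bounded. The difference $\mathbb E[S(v)\mid\text{signal}]-S(\bar v)$ is nonnegative and has mean at most $\Lambda$. Therefore $\bar X\triangleq\mathbb E[X\mid\text{signal}]$, which has mean zero, tends to zero in $L^1$. Its fourth moments are bounded, so it also tends to zero in $L^2$.

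Let $\varphi$ satisfy $\varphi'=S_0''\xi$ and $\mathbb E[\varphi]=0$. Define
$$Z=\frac1{\sqrt d}\sum_i\varphi(v_i),\qquad\hat Z=\frac1{\sqrt d}\sum_i\varphi(\bar v_i).$$
By (7), $\mathbb E[XZ]=J$. Since $|Z-\hat Z|\le|v-\bar v|\max|\varphi'|$, the variable $\hat Z$ is bounded in $L^2$. It is determined by the signal, so $\mathbb E[X\hat Z]=\mathbb E[\bar X\hat Z]\to0$. Hence
$$\mathbb E[X(Z-\hat Z)]\to J.\tag{10}$$

Next, there is a bounded function $\omega$, with $\omega(a)\to0$ as $a\to0$, such that for all $x,x'\in[v_l,v_h]$ and $a\in\mathbb R$,
$$a\big(\varphi(x)-\varphi(x')\big)-B_0(x,x')\le a^2\Big(\tfrac12S_0''(x)\xi(x)^2+\omega(a)\Big).\tag{11}$$
To see this, write the left side as $a\varphi'(x_1)(x-x')-\frac12S_0''(x_2)(x-x')^2$, with $x_1,x_2$ between $x$ and $x'$. This is at most $a^2\varphi'(x_1)^2/(2S_0''(x_2))$. It is nonpositive unless $|x-x'|\le2|a|\max|\varphi'|/\alpha$. Uniform continuity of $\varphi'$ and $1/S_0''$ now gives (11).

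Apply (11) with $a=X/(I\sqrt d)$, $x=v_i$ and $x'=\bar v_i$. Sum over $i$ and take expectations. Since $\mathbb E\sum_iB_0(v_i,\bar v_i)=\mathbb E[S(v)-S(\bar v)]\le\Lambda$, we obtain
$$\frac{\mathbb E[X(Z-\hat Z)]}I-\Lambda\le\mathbb E\bigg[\frac{X^2}{I^2}\Big(\frac1{2d}\sum_iS_0''(v_i)\xi(v_i)^2+\omega(a)\Big)\bigg].$$
The term in parentheses is bounded and tends to $J/2$ in probability. The variable $X^2$ is uniformly integrable with mean $I$. So the right side tends to $J/(2I)$. With (10), this gives
$$\liminf_{d\to\infty}\Lambda\ge\frac JI-\frac J{2I}=\frac J{2I}.$$
By Theorem 1, the mechanisms can be chosen with profit within $o(1)$ of $\Pi^*$. Since $\Pi^U\le\Pi^*$, Steps 3 and 4 prove the theorem. ∎

## References

Alon, N., R. Boppana and J. Spencer (1998): "An Asymptotic Isoperimetric Inequality," *Geometric and Functional Analysis*, 8, 411–436.

Armstrong, M. (1999): "Price Discrimination by a Many-Product Firm," *Review of Economic Studies*, 66, 151–168.

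Bakos, Y. and E. Brynjolfsson (1999): "Bundling Information Goods: Pricing, Profits, and Efficiency," *Management Science*, 45, 1613–1630.

Bakry, D., I. Gentil and M. Ledoux (2014): *Analysis and Geometry of Markov Diffusion Operators*, Springer.

Balasubramanian, K. and S. Kasiviswanathan (2026): "A Dimension-Free Bound on the Poincaré Constant of Isotropic Log-Concave Measures," arXiv:2610.07728.

Bergemann, D., T. Heumann and S. Morris (2026): "Screening with Persuasion," *Journal of Political Economy*, 134, 570–625; arXiv:2212.03360.

Bergemann, D. and M. Pesendorfer (2007): "Information Structures in Optimal Auctions," *Journal of Economic Theory*, 137, 580–609.

Bizeul, P., B. Klartag and J. Lehec (2026): "Presenting a Proof of the Kannan–Lovász–Simonovits Conjecture," arXiv:2610.05474.

Cai, Y., Y. Li and J. Wu (2025): "Multi-Dimensional Screening with Endogenous Information Disclosure," arXiv:2502.17809, revised version.

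Chakraborty, A. and R. Harbaugh (2007): "Comparative Cheap Talk," *Journal of Economic Theory*, 132, 70–94.

Chakraborty, A. and R. Harbaugh (2010): "Persuasion by Cheap Talk," *American Economic Review*, 100, 2361–2382.

Kannan, R., L. Lovász and M. Simonovits (1995): "Isoperimetric Problems for Convex Bodies and a Localization Lemma," *Discrete and Computational Geometry*, 13, 541–559.

Klartag, B. (2017): "Needle Decompositions in Riemannian Geometry," *Memoirs of the American Mathematical Society*, 249.

Klartag, B. (2023): "Logarithmic Bounds for Isoperimetry and Slices of Convex Sets," *Ars Inveniendi Analytica*, Paper No. 4.

Lipnowski, E. and D. Ravid (2020): "Cheap Talk with Transparent Motives," *Econometrica*, 88, 1631–1660.

Mussa, M. and S. Rosen (1978): "Monopoly and Product Quality," *Journal of Economic Theory*, 18, 301–317.

Pitman, E. J. G. (1939): "The Estimation of the Location and Scale Parameters of a Continuous Population of Any Given Form," *Biometrika*, 30, 391–421.

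Rochet, J.-C. and P. Choné (1998): "Ironing, Sweeping, and Multidimensional Screening," *Econometrica*, 66, 783–826.

Sion, M. (1958): "On General Minimax Theorems," *Pacific Journal of Mathematics*, 8, 171–176.
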